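\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm,amsthm,mathtools,algorithm,algpseudocode}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Measurement-Shot Scaling\\
for Non-Convex Optimization of Parameterized Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of training a parameterized quantum circuit is largely set by the total number of measurement shots. Optimizers such as stochastic gradient line Bayesian optimization reduce this number in simulations, but the smallest number that can be guaranteed on non-convex landscapes has been unknown. We determine its exponents in both the number $D$ of parameters and the accuracy $\epsilon$. We give an optimizer that, with high probability, lowers the cost at every step and reaches a point whose gradient has $\ell_p$ norm at most $\epsilon$ within $\widetilde O(D^{1+3/p}/\epsilon^3)$ shots, for every $1\le p\le\infty$. We then prove that, for every $\eta>0$, any black-box optimizer needs $D^{1+3/p-\eta}/\epsilon^3$ shots for this task, already at inverse-polynomial accuracy and with a single Pauli observable. The optimal scaling at high accuracy is therefore $D^{5/2}/\epsilon^3$ in the Euclidean norm and $D/\epsilon^3$ for the largest partial derivative. The guarantee of the optimizer also holds for the noisy cost under any parameter-independent hardware noise.
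\end{abstract}

\maketitle

\section{Introduction}

Variational quantum algorithms (VQAs) tune the parameters of a quantum circuit to minimize an expectation value~\cite{cerezo}. The classical optimizer never sees this value. It sees one random outcome for each run of the circuit, called a measurement shot, and the total number of shots is a principal cost of the computation.

Many optimizers are designed to lower this cost~\cite{sweke,kubler,nft,tamiya,shoals,ding}. Among them, stochastic gradient line Bayesian optimization (SGLBO), due to Tamiya and Yamasaki~\cite{tamiya}, takes a direction from stochastic gradient descent (SGD) and a step size from Bayesian optimization. It used fewer shots than its competitors in simulations with up to twelve qubits. Its authors left open a performance guarantee for non-convex costs. A more basic question lies behind that one: how few shots can \emph{any} optimizer guarantee?

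In this work, we answer the question for the task of descending to an approximate stationary point. We first describe an optimizer, gradient-transport coordinate descent (GTCD), which carries its gradient estimate from one iteration to the next by measuring only the change in the gradient. It needs $\widetilde O(D^{1+3/p}/\epsilon^3)$ shots, where $\widetilde O$ hides logarithmic factors (Theorem~\ref{thm:upper}). Our main result is that neither exponent can be lowered (Theorem~\ref{thm:lower}). This lower bound applies to every method that learns about the cost through shots, including gradient methods, simultaneous perturbation, sequential fitting and Bayesian surrogates.

Earlier guarantees for VQAs do not settle the question. In the Euclidean norm, the standard non-convex analysis~\cite{ghadimi} with the worst-case constants of a circuit gives $O(D^3/\epsilon^4)$ shots for SGD~\cite{sweke} and $O(D^2/\epsilon^4)$ for random coordinate descent~\cite{ding}. The bound for the shot-adaptive line search of Ref.~\cite{shoals} scales as $\epsilon^{-6}$. Nguyen \emph{et al.}~\cite{crvg} obtain $O(\max\{D/\epsilon^2,\sqrt D/\epsilon^3\})$ by recursive variance reduction. That bound counts cost evaluations in finite differences rather than single shots, and it absorbs $D$-dependent smoothness constants. Harrow and Napp~\cite{harrow} introduced black-box lower bounds for VQAs, in a convex setting. Ai \emph{et al.}~\cite{ai} recently found the optimal cost of \emph{one decision} on whether changing a single gate can gain more than $\tau$. Repeating their test takes $\widetilde O(D/\tau^3)$ shots and leaves partial derivatives of size $O(\sqrt\tau)$. Their lower bound does not accumulate over a training run.

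In classical optimization, the closest work is by Arjevani \emph{et al.}~\cite{arjevani}. They obtain the rate $\epsilon^{-3}$ by combining recursive gradient estimates~\cite{sarah,spider} with stochastic Hessian-vector products. GTCD adapts their idea, and we do not claim that rate as new. The structure of circuits makes the recursion exactly unbiased, and we obtain control of every partial derivative at a cost nearly linear in $D$. The classical lower bounds~\cite{arjevani,carmon,xia} use general smooth functions and, where there is noise, specially designed noise. A circuit cost is much more rigid, being a bounded sinusoid in each parameter, and shot noise cannot be designed separately from it. A different construction is therefore needed.

In the remainder of this section, we fix the setting and recall the shift rules.

Let $f(\bt)$, with $\bt\in\mathbb R^D$, be the expectation value of $O=\sum_kc_kP_k$ on the output of a circuit, where the $P_k$ are Pauli strings. The circuit consists of fixed gates and $D$ Pauli rotations $\exp(-\mathrm i\theta_iP/2)$, each with its own parameter. A shot draws $k$ with probability proportional to $|c_k|$ and measures $\operatorname{sgn}(c_k)P_k$~\cite{arrasmith}. We use units in which $\sum_k|c_k|=1$. A shot at $\bt$ then returns $Y(\bt)\in\{\pm1\}$, whose mean given the past is $f(\bt)$.

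A \emph{black-box optimizer} is a randomized procedure that receives a starting point $\bt^{(0)}$, requests shots at adaptively chosen points, and sees only their outcomes. Its task is to output $\hat\bt$ such that
\begin{equation}
\|\nabla f(\hat\bt)\|_p\le\epsilon,\qquad f(\hat\bt)\le f(\bt^{(0)}).
\label{eq:task}
\end{equation}
The second condition forbids abandoning a good starting point for a maximum or a high plateau. We write $\Delta=f(\bt^{(0)})-\min f\le2$.

With the other parameters fixed, the cost has the form~\cite{nft}
\begin{equation}
f=A_0+A_1\cos\theta_i+A_2\sin\theta_i.
\label{eq:sinusoid}
\end{equation}
Let $\bm e_i$ be the $i$th unit vector and $\sigma$ a uniformly random sign. Every function of this form satisfies
\begin{align}
\partial_if(\bt)&=\E\big[\sigma f(\bt+\tfrac\pi2\sigma\bm e_i)\big],\label{eq:shift}\\
f(\bt+\alpha\bm e_i)-f(\bt)&=2\sin\tfrac\alpha2\;\partial_if(\bt+\tfrac\alpha2\bm e_i).\label{eq:mid}
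\end{align}
Equation~\eqref{eq:shift} is the parameter-shift rule~\cite{mitarai}. Derivatives of $f$ again have the form~\eqref{eq:sinusoid}, so the rule can be iterated~\cite{mari}. In particular, $|\partial_i^2f|\le1$.

\section{Results}

We first present GTCD and its shot count. We then state the matching lower bound and consider hardware noise. The lower bound is proved in the appendices.

\begin{figure}[t]
\begin{algorithm}[H]
\caption{Gradient-transport coordinate descent (GTCD)}
\label{alg}
\begin{algorithmic}[1]
\Require Starting point $\bt^{(0)}$, tolerance $\gamma\in(0,1]$, failure probability $\zeta\in(0,1)$.
\For{$t=0,1,\ldots,\lfloor16/\gamma^2\rfloor$}
\If{$t$ is a multiple of $\lceil1/\gamma\rceil$}
\State For each $i$, set $g_i^{(t)}$ to the mean of $s_{\rm ref}$ samples of $\sigma Y(\bt^{(t)}+\frac\pi2\sigma\bm e_i)$.
\Else
\State For each $i$, set $g_i^{(t)}$ to $g_i^{(t-1)}$ plus the mean of $s_{\rm tr}$ samples of~\eqref{eq:transport} for the previous step.
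\EndIf
\If{$\|\bm g^{(t)}\|_\infty\le3\gamma/4$ or $t=\lfloor16/\gamma^2\rfloor$}
\State \Return $\hat\bt=\bt^{(t)}$
\EndIf
\State Choose $j$ maximizing $|g_j^{(t)}|$.
\State $\bt^{(t+1)}\gets\bt^{(t)}-\frac\gamma2\operatorname{sgn}(g_j^{(t)})\bm e_j$
\EndFor
\end{algorithmic}
\end{algorithm}
\end{figure}

\subsection*{Description of algorithm}

Suppose that the optimizer has just moved from $\bt$ to $\bt+\alpha\bm e_j$. With independent random signs $\sigma$ and $\sigma'$, one shot gives
\begin{equation}
2\sin\tfrac\alpha2\;\sigma\sigma'\,
Y\big(\bt+\tfrac\alpha2\bm e_j+\tfrac\pi2(\sigma\bm e_i+\sigma'\bm e_j)\big).
\label{eq:transport}
\end{equation}
Apply Eq.~\eqref{eq:mid} to $\partial_if$ along $\bm e_j$, and then apply Eq.~\eqref{eq:shift} twice. This shows that the mean of~\eqref{eq:transport} is exactly $\partial_if(\bt+\alpha\bm e_j)-\partial_if(\bt)$, also when $i=j$. Its magnitude is at most $|\alpha|$, so a short step adds little noise to the gradient estimate.

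Algorithm~\ref{alg} transports the estimate in this way and refreshes it periodically. At each iteration it moves along the coordinate with the largest estimated derivative. Every sample uses fresh signs and a fresh shot.

\subsection*{Shot strategy and convergence}

We set $L=\ln[34D/(\gamma^2\zeta)]$ and
\begin{equation}
s_{\rm ref}=\lceil64L/\gamma^2\rceil,\qquad s_{\rm tr}=\lceil16L/\gamma\rceil.
\end{equation}
No hyperparameter remains to be tuned.

\begin{theorem}\label{thm:upper}
With probability at least $1-\zeta$, every step of GTCD lowers $f$ by at least $\gamma^2/8$, the output satisfies $\|\nabla f(\hat\bt)\|_\infty\le\gamma$, and the number of shots is at most
\begin{equation}
DL\left(\frac{65}{\gamma^2}+\frac{656\,\Delta}{\gamma^3}\right).
\label{eq:count}
\end{equation}
In particular, for $\epsilon\le1$, the choice $\gamma=\epsilon D^{-1/p}$ solves the task~\eqref{eq:task} with $\widetilde O(D^{1+3/p}/\epsilon^3)$ shots.
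\end{theorem}

\begin{proof}
Fix $t$ and $i$. The error $g_i^{(t)}-\partial_if(\bt^{(t)})$ is a sum of martingale differences, one for each shot used for $g_i$ from the latest refresh onward. We define them to be zero once the algorithm has stopped. Each of the $s_{\rm ref}$ refresh terms lies in an interval of length $2/s_{\rm ref}$. There are at most $s_{\rm tr}/\gamma$ transport terms, each in an interval of length $\gamma/s_{\rm tr}$. The squared lengths sum to at most
\[
4/s_{\rm ref}+\gamma/s_{\rm tr}\le\gamma^2/(8L).
\]
By the Azuma--Hoeffding inequality, the error exceeds $\gamma/4$ in magnitude with probability at most $2e^{-L}$. There are at most $17D/\gamma^2$ pairs $(t,i)$. Hence all errors are at most $\gamma/4$ with probability at least $1-\zeta$. Assume this event.

Whenever $|g_j^{(t)}|>3\gamma/4$, the derivative $\partial_jf$ has the same sign and has magnitude above $\gamma/2$. Since $|\partial_j^2f|\le1$, the step gains at least $\gamma^2/4-\gamma^2/8$. The number $t_*$ of steps is thus at most $8\Delta/\gamma^2$. The gradient test holds at termination even if $t_*=\lfloor16/\gamma^2\rfloor$, because one more such step would make the total gain exceed $2$. Therefore $\|\nabla f(\hat\bt)\|_\infty\le\gamma$.

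The number of shots is at most
\[
D[(1+\gamma t_*)s_{\rm ref}+t_*s_{\rm tr}]\le DL(65/\gamma^2+82t_*/\gamma),
\]
which gives~\eqref{eq:count}. The last claim follows from $\|\cdot\|_p\le D^{1/p}\|\cdot\|_\infty$.
\end{proof}

The factor $\Delta$ in~\eqref{eq:count} makes restarts cheap. This gives a bound on the cost value under a Polyak--{\L}ojasiewicz condition.

\begin{corollary}\label{cor:pl}
Suppose that $\|\nabla f\|_2^2\ge2\mu(f-\min f)$ wherever $f\le f(\bt^{(0)})$, and let $0<\tau\le D/(2\mu)$. With high probability, restarted GTCD reaches $f-\min f\le\tau$ with a shot count of
\[
\widetilde O\left(\frac{D^2}{\mu\tau}+\frac{D^{5/2}}{\mu^{3/2}\tau^{1/2}}\right).
\]
\end{corollary}

\begin{proof}
Run GTCD with $\gamma=1,\frac12,\frac14,\ldots$, each time from the previous output, and divide the failure probability among the runs. A run ends with $f-\min f\le D\gamma^2/(2\mu)$, so we stop once $D\gamma^2\le2\mu\tau$. The first run costs $\widetilde O(D)$. Each later run starts with $\Delta\le2D\gamma^2/\mu$ and costs $\widetilde O(D/\gamma^2+D^2/(\mu\gamma))$. The last run dominates the sum.
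\end{proof}

For $\tau\le\mu/D$ the first term dominates. The corresponding bound for random coordinate descent is $\widetilde O(L_{\rm avg}D^2/(\mu^2\tau))$ at unit noise variance, where $L_{\rm avg}$ is the mean coordinate smoothness constant~\cite{ding}. In this range, Corollary~\ref{cor:pl} removes the factor $L_{\rm avg}/\mu$.

\subsection*{Optimality of GTCD for large system sizes}

The next theorem holds even when the output is allowed to be slightly worse than the starting point.

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1)$ there are $C,c,D_0>0$ with the following property. Let $D\ge D_0$, $p\in[1,\infty]$, and
\[
\exp(-D^c)\le\epsilon\le D^{-C}.
\]
Consider any black-box optimizer that uses at most
\begin{equation}
D^{1+3/p-\eta}/\epsilon^3
\label{eq:lower}
\end{equation}
shots. There are a circuit with $D$ single-qubit rotations, a single Pauli observable, and a starting point for which the output satisfies both $\|\nabla f(\hat\bt)\|_p\le\epsilon$ and $f(\hat\bt)\le f(\bt^{(0)})+D^{-\eta}$ with probability at most $1/10$.
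\end{theorem}

Consequently, no optimizer solves~\eqref{eq:task} for all circuits with $\widetilde O(D^a/\epsilon^3)$ shots if $a<1+3/p$. Taking $\epsilon=\exp(-D^c)$ also rules out $\operatorname{poly}(D)/\epsilon^a$ shots for any $a<3$.

We outline the construction, ignoring small powers of $D$. Put $\delta\approx\epsilon D^{-1/p}$. The landscape is a staircase with about $1/\delta$ stairs, each lower than the last by about $\delta$. To stand on a stair, some of the angles must spell two consecutive secret passwords. At or below the starting cost, approximate stationary points occur only at the bottom.

On each stair, the next password is revealed only through a term $\delta\sin(\bm z\cdot\bm\phi)$. Here $\bm\phi$ consists of about $D$ angles, and the signs $\bm z$ are secret shares of the password. The optimizer learns almost nothing about the password from fewer than about $D/\delta^2$ shots. Meanwhile, a fixed and publicly known part of the cost decodes the shares: wherever the gradient is small, it pushes the password angles toward their next values. Thus no stair but the last contains an acceptable output, and the costs of the stairs add up to $D/\delta^3$.

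Hidden paths and chains are standard in lower bounds for local optimization~\cite{aldous,carmon}, and Refs.~\cite{arjevani,xia} multiply a number of stages by a cost per stage. Computation has been encoded in stationarity conditions in hardness proofs such as Ref.~\cite{fearnley}. Our sharing scheme combines the inner-product bound of Ref.~\cite{chor} with secret sharing from linear codes~\cite{massey}; related Fourier estimates appear in the study of leakage resilience~\cite{leakage}. The new step is to realize the sharing and its decoder inside a circuit cost, with nearly linearly many parameters and no unintended stationary points below the starting cost.

\subsection*{Robustness against hardware noise in GTCD}

\begin{corollary}\label{cor:noise}
Insert arbitrary parameter-independent channels into the circuit and the readout, the same in every shot, and let $\tilde f$ be the resulting mean outcome. Then Theorem~\ref{thm:upper} holds for $\tilde f$. Suppose in addition that $|\tilde f-\lambda f-\lambda_0|\le\nu$ everywhere, for constants $\lambda>0$, $\lambda_0$ and $\nu$. On the same event,
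\[
\|\nabla f(\hat\bt)\|_\infty\le\frac{\gamma+\nu}{\lambda},\qquad
f(\hat\bt)\le f(\bt^{(0)})+\frac{2\nu}{\lambda}.
\]
\end{corollary}

\begin{proof}
A rotation channel is affine in $\cos\theta_i$ and $\sin\theta_i$, so $\tilde f$ has the form~\eqref{eq:sinusoid}; compare Ref.~\cite{meyer}. Theorem~\ref{thm:upper} used only this form and $|Y|\le1$. The difference $\tilde f-\lambda f-\lambda_0$ has the same form, so Eq.~\eqref{eq:shift} bounds its partial derivatives by $\nu$. Both inequalities follow.
\end{proof}

Global depolarizing noise has $\nu=0$. In that case the task~\eqref{eq:task} is solved for the \emph{noiseless} cost by replacing $\gamma$ with $\lambda\gamma$. Since $\Delta$ also shrinks by $\lambda$, the bound~\eqref{eq:count} grows only by $\lambda^{-2}$, apart from the logarithm.

\section{Discussion}

We have determined the worst-case exponents of the shot cost of descending to a stationary point of a parameterized circuit. GTCD attains them with explicit constants, monotone progress and a valid stopping rule. No choice of line search, surrogate model or shot allocation can improve them within the black-box model.

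These are worst-case results. We ran no simulations and make no claim that GTCD is faster than SGLBO on the benchmarks of Ref.~\cite{tamiya}. The constants $C$ and $D_0$ in our proof are extremely large, so Theorem~\ref{thm:lower} is a statement about exponents. It does not constrain methods that exploit a classical description of the fixed gates or that measure other observables. It suggests that such structure is where further asymptotic savings should be sought.

Two questions remain. The first is the optimal cost at moderate accuracy: for $p=2$ and $\epsilon\gg D^{-1/2}$, the bound $D^2/\epsilon^4$ of random coordinate descent is smaller than ours. The second is the optimal cost when one parameter controls many gates, so that Eq.~\eqref{eq:sinusoid} acquires higher frequencies.

\section*{Data and code availability}
This work is analytical and uses no data or code.

\appendix

\section{Construction of the hard circuits}\label{app:construction}

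\subsection*{Parameters}

Fix an odd integer $b$ with $b^\eta\ge23^{42}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $b$, and $D$ is sufficiently large. Let $h$ be the largest integer such that $9R^2n\le D$, where
\[
R=23^h,\qquad n=b^h,\qquad d=Rn.
\]
Then $D\le R^3n$ and $R^{42}\le n^\eta\le D^\eta$. Set
\begin{equation}
\begin{gathered}
E=D^{1-1/p}\epsilon,\qquad\delta=R^6E/n,\\
\kappa=\delta/R^5,\qquad T=\lfloor1/(R^7\delta)\rfloor.
\end{gathered}
\end{equation}
The condition $\|\nabla f\|_p\le\epsilon$ implies $\|\nabla f\|_1\le E$. Also,
\begin{equation}
\epsilon/D\le\delta\le R^9D^{-1/p}\epsilon\le D\epsilon.
\label{eq:delta}
\end{equation}
Take $C=8b+12$ and $c=1/(9+3\log_{23}b)$. Then $R\ge D^{3c}$, so that
\[
\delta\le D^{-8b-11},\qquad\ln(1/\delta)\le\sqrt R.
\]
We call a quantity \emph{negligible} if its magnitude is $e^{-\Omega(R)}$. It stays negligible when multiplied by any fixed power of $D$, $T$ or $1/\delta$.

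\subsection*{Sharing one bit}

Consider a complete $b$-ary tree with $n$ leaves at level $0$ and its root at level $h$.

\begin{lemma}\label{lem:share}
There are multilinear functions $g_1,\ldots,g_h:[-1,1]^b\to[-1,1]$ and distributions $\mu_\pm$ on $\{\pm1\}^n$ with the following properties.
\begin{enumerate}
\item[(i)] $|\partial_ig_1|\le1$, and $|\partial_ig_\ell|\le10/b$ for $\ell\ge2$.
\item[(ii)] Put a string from the support of $\mu_\pm$ on the leaves, and evaluate each node at level $\ell$ by applying $g_\ell$ to its children. Then all values are signs, and the root has value $\pm1$, respectively.
\item[(iii)] If $F(\bm z)=\prod_iF_i(z_i)$ with complex $|F_i|\le1$, then $\frac12|\E_{\mu_+}F-\E_{\mu_-}F|\le e^{-n/R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=2k+1$. We define the $g_\ell$ on signs and extend them multilinearly. We sample from the root downward, independently at each node given its sign.

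At level $1$, let $g_1(\bm z)=z_b\prod_{i=1}^k\chi(z_{2i-1},z_{2i})$, where $\chi=-1$ if both arguments are $-1$, and $\chi=1$ otherwise. A node with sign $\pm1$ draws its children uniformly from the sign vectors in $g_1^{-1}(\pm1)$. The function $g_1$ is balanced, so the half difference in (iii) for such a node is $|\E[g_1F]|$ under uniform signs. The $2\times2$ matrix $\chi$ has norm $\sqrt2$, so each pair contributes a factor of at most $2^{-1/2}$. The half difference is therefore at most $2^{-k/2}\le\beta_1:=e^{-b/20}$.

For the higher levels, identify sign vectors with $\mathbb F_2^b$ and draw $v_0,\ldots,v_k$ uniformly. Let $\mathcal C_+=\operatorname{span}(v_1,\ldots,v_k)$ and $\mathcal C_-=v_0+\mathcal C_+$. At most $2^{0.47b}$ vectors have weight at most $b/10$. The probability that one of them lies in $\mathcal C_-$, or that a nonzero one is orthogonal to $\mathcal C_+$, is at most $2^{0.47b}(2^{k-b}+2^{-k})<1$. Fix a choice for which neither happens. Then $\mathcal C_+$ and $\mathcal C_-$ are more than $b/10$ apart in Hamming distance, and each is uniform on every set of at most $b/10$ coordinates. For $\ell\ge2$ put
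\[
g_\ell(\bm z)=\max\{-1,\;1-20\operatorname{dist}(\bm z,\mathcal C_+)/b\}.
\]
A node with sign $\pm1$ draws its children uniformly from $\mathcal C_\pm$. Properties (i) and (ii) follow.

Suppose that the half difference at level $\ell$ is at most $\beta_\ell\le2^{-20}$. Consider a node at level $\ell+1$. Given the signs $z_i$ of its children, the mean of $F$ is $\prod_i(A_i+z_iB_i)$ with $|A_i|\le1$ and $|B_i|\le\beta_\ell$. Expand this product. Monomials of degree at most $b/10$ have the same mean on $\mathcal C_+$ and $\mathcal C_-$. The new half difference is thus at most $2^b\beta_\ell^{b/10}\le\beta_\ell^{b/20}$. At the root this gives $\exp[-(b/20)^h]\le e^{-n/R}$.
\end{proof}

For $\bm w\in\{\pm1\}^R$, let $\mu_{\bm w}$ be the distribution on $\{\pm1\}^d$ that shares each bit of $\bm w$ independently in this way.

\subsection*{Registers and passwords}

A \emph{block} is a list of $R$ angles $\vartheta_1,\ldots,\vartheta_R$. Its \emph{position} is $\phi=\vartheta_1$. There are three registers, indexed modulo $3$. Each contains the following blocks.
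\begin{itemize}
\item One \emph{decoder block} for every node of $R$ copies of the tree. Each of its angles is one circuit parameter.
\item $R$ \emph{password blocks}, one for each tree. Each of their angles is a sum of $n$ circuit parameters.
\end{itemize}
All these parameters are distinct, and there are at most $9R^2n\le D$ of them. The remaining parameters act on an idle qubit.

We associate with each angle the state $e^{-\mathrm i\vartheta Y/2}|0\rangle$, on which the Pauli operators $X$ and $Z$ have means $\sin\vartheta$ and $\cos\vartheta$. To \emph{read} a register, measure $X$ for each password angle and take the majority within each block. The result is a string of $R$ independent signs.

By Hoeffding's inequality and greedy selection, there are at least $e^{R/8}$ strings in $\{\pm1\}^R$ with pairwise distance at least $R/4$. Split them into disjoint sets $W_0,\ldots,W_T$, each of size at least $e^{R/16}$. Fix $\bm w_0\in W_0$ and $\bm w_1\in W_1$. Independently for $t=2,\ldots,T$, draw a password $\bm w_t$ uniformly from $W_t$, and draw shares $\bm z_t\sim\mu_{\bm w_t}$. These are the only secrets.

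Let $K_t(\bt)$ be the probability that register $t$ reads $\bm w_t$, and put $K_t=0$ for $t\notin\{0,\ldots,T\}$. The distance between passwords gives
\begin{equation}
K_tK_{t'}\le4^{-R/4}\qquad(t\ne t',\ t\equiv t'\bmod3).
\label{eq:exclusive}
\end{equation}

\subsection*{The cost function}

The cost is
\begin{equation}
f=\frac1{16}\sum_{i=0}^2(1-\Pi_i)+V+M.
\label{eq:f}
\end{equation}

The terms $\Pi_i$ confine and align the blocks. Let $\Pi_0$ be the probability that, when $Z$ is measured for every angle, every block has average outcome at least $0.7$. Let $\Pi_1$ be the product of $\cos^2[(\vartheta_i-\vartheta_{i+1})/2]$ over all blocks and all odd $i<R$. Define $\Pi_2$ in the same way with even $i$.

The term $M$ is the staircase. Let $\bm\phi_t\in\mathbb R^d$ list the positions of the leaf blocks of register $t$. With $a_t=\frac18+3\delta t$ and $H_t=2-\sin(\bm z_t\cdot\bm\phi_t)\in[1,3]$, set
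\begin{equation}
\begin{split}
M={}&-\sum_{t=1}^Ta_tK_{t-1}K_t(1-K_{t+1})\\
&+\delta\sum_{t=1}^{T-1}K_{t-1}K_tH_{t+1}.
\end{split}
\label{eq:M}
\end{equation}
Each product in the first sum is the probability of an event determined by reading the three registers. These events are disjoint. Consecutive ones contradict each other, and any other two would require one register to read two different passwords. Hence
\[
Q:=\sum_{t=1}^TK_{t-1}K_t(1-K_{t+1})\le1.
\]

The term $V$ is the decoder. Let $\rho=\sin[1/(2d)]$ and $\psi(u)=2u/(1+u^2)$. Note that $|\psi|\le1$, $|\psi'|\le2$ and $\psi(\pm1)=\pm1$. For each node $v$ put $u_v=\sin\phi_v/\rho$. For a node at level $\ell\ge1$ with children $v_1,\ldots,v_b$, put
\begin{gather*}
G_v=g_\ell(\psi(u_{v_1}),\ldots,\psi(u_{v_b})),\\
e_v=u_v-G_v,\qquad q_v=\prod_i(1+u_{v_i}^2).
\end{gather*}
Summing over all three registers, define
\begin{equation}
\begin{split}
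V_0={}&\frac\delta2\sum_{v\ \rm internal}(q_ve_v)^2-\kappa\sum_ju_{{\rm root}(j)}\sin\phi_j\\
&+\frac{\delta\cos(1/2)}{\rho}\sum_{v\ \rm leaf}(1-\cos\phi_v).
\end{split}
\label{eq:V}
\end{equation}
Here $j$ runs over the password blocks, and ${\rm root}(j)$ is the root of the corresponding tree. The factor $q_v$ clears all denominators, so $V_0$ has degree at most four in each $\sin\phi_v$. We obtain $V$ by expanding $V_0$ and replacing each power $\sin^k\phi_v$ by $\sin\vartheta_1\cdots\sin\vartheta_k$ from the same block. Each monomial then has $O(1)$ factors, in distinct angles. Since $1/\rho\le D$, the absolute values of the coefficients sum to at most
\[
\xi:=\delta D^{4b+4}\le R^{-7}.
\]

At the starting point, all angles of password block $j$ in register $t\in\{0,1\}$ equal $w_{t,j}/2$. All other angles are zero. This point does not depend on the secrets.

\subsection*{Realization by a circuit}

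A signed sum of distinct parameters can be applied to one qubit by successive $Y$ rotations, with conjugation by $Z$ supplying the minus signs. Measuring $X$ or $Z$ then gives its sine or cosine as a mean. Products of such means on disjoint parameters are obtained with separate qubits.

Each of the following is therefore the mean of a $[-1,1]$-valued experiment that uses each rotation at most once, in any prescribed order: $1-\Pi_i$, a monomial of $V$, the first sum in Eq.~\eqref{eq:M} divided by $a_T$, and $K_{t-1}K_tH_{t+1}/3$. The cost $f$ is a linear combination of these means with total absolute weight at most
\begin{equation}
3/16+\xi+a_T+3\delta T\le1/2.
\label{eq:weight}
\end{equation}

Prepare a selector register that picks each experiment with probability equal to its absolute weight, and picks a fair coin otherwise. For each parameter in turn, use selector-controlled swaps to bring the required qubit onto a common wire, apply $e^{-\mathrm i\theta_iY/2}$ there, and swap back. If the selected experiment does not use that parameter, the wire holds an idle qubit. Defer all measurements, and reversibly write a randomly rounded, correctly signed result on an output qubit. The mean of $Z$ on that qubit is $f$. Each parameter occurs in exactly one gate, and the number of fixed gates is polynomial in $D$ and $T$.

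\section{Location of the stationary points}\label{app:geometry}

\begin{lemma}\label{lem:geometry}
For every choice of secrets, if $\|\nabla f(\bt)\|_1\le E$ and $f(\bt)\le f(\bt^{(0)})+R^{-7}$, then $K_T(\bt)\ge1/2$.
\end{lemma}

We use two elementary facts. First, a sinusoid $P=A+B\cos(\vartheta-\vartheta_0)$ with values in $[0,1]$ and $B\ge0$ satisfies
\[
(P')^2=B(1+\cos)\cdot B(1-\cos)\le P\cdot2B\le P.
\]
Thus each of our probabilities has negligible derivatives wherever it is negligible.

Second, suppose that all angles of a password block lie in $[-\pi/3,\pi/3]$. Let $r$ be the probability that its majority is the sign $w$. \emph{Turning the block toward $w$} means moving all its angles with velocity $w$. Under this motion,
\begin{equation}
\dot r\ge r(1-r).
\label{eq:russo}
\end{equation}
Indeed, let $I_i$ be the probability that vote $i$ is decisive. Then $\dot r=\frac12\sum_iI_i\cos\vartheta_i\ge\frac14\sum_iI_i$, while the Efron--Stein inequality gives $r(1-r)\le\frac14\sum_iI_i$.

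\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
\emph{Step 1: the point lies on a stair.}
At $\bt^{(0)}$, the quantities $1-\Pi_i$, $1-K_0$, $1-K_1$ and $K_2$ are negligible. Hence $f(\bt^{(0)})\le-\frac18+O(\xi)$. Since $a_T\le\frac18+3R^{-7}$ and $H_t>0$, the bound on $f(\bt)$ gives
\[
\sum_i(1-\Pi_i)+(1-Q)=O(R^{-7}).
\]
Neighboring angles in a block therefore differ by $O(R^{-7/2})$ modulo $2\pi$, and all are within $O(R^{-2})$ of its position. As $\Pi_0\ge1/2$, Hoeffding's inequality shows that the average of $\cos\vartheta_i$ in each block is at least $0.6$. We may thus take all angles in $[-\pi/3,\pi/3]$.

Call $t\in\{1,\ldots,T\}$ \emph{active} if both $K_{t-1}$ and $K_t$ are at least $1-R^{-3}$. By Eq.~\eqref{eq:exclusive}, at most one $K_t$ in each register exceeds $2^{-R/4}$. Up to a negligible error, $Q$ is therefore $0$, or $K_{t-1}K_t$, or
\[
K_t[1-(1-K_{t-1})(1-K_{t+1})]
\]
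for some $t$. Since $1-Q=O(R^{-7})$, an active index exists. If $t$ is active, all other $K_{t'}$ in registers $t-1$ and $t$ are negligible.

\emph{Step 2: slopes of blocks.}
The \emph{slope} of a block is $\sum_i\partial f/\partial\vartheta_i$. The absolute slopes of the decoder blocks sum to at most $E$. Each derivative with respect to a password angle occurs $n$ times in $\nabla f$. So each password block has absolute slope at most $E/n=\kappa/R$.

The terms $\Pi_1$ and $\Pi_2$ contribute nothing to a slope. Let $\omega$ be the contribution of $(1-\Pi_0)/16$. If $|\phi|\le1/2$, the block fails the $0.7$ test with negligible probability. If $|\phi|>1/2$, all its angles have the sign of $\phi$, and the probability of passing is nondecreasing in each cosine. Hence
\begin{equation}
\begin{cases}
\omega\text{ is negligible},&|\phi|\le1/2,\\
\omega\phi\ge0,&|\phi|>1/2.
\end{cases}
\label{eq:omega}
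\end{equation}
The same statement holds for the contribution of each single angle to $\omega$.

We next show that $V$ may be replaced by $V_0$. For an angle in a decoder block, the derivatives of $f$, $V$ and $M$ are all $O(\xi)$. Summing over the block gives $\omega=O(R\xi)$. By the single-angle form of~\eqref{eq:omega}, every partial sum of $\omega$ is also $O(R\xi)$. Now sum the derivatives over only the first $i$ angles. The terms $\Pi_1$ and $\Pi_2$ contribute $\frac1{16}\Pi\tan[(\vartheta_i-\vartheta_{i+1})/2]$, where $\Pi\ge1/2$ is one of them. Thus $\vartheta_i-\vartheta_{i+1}=O(R\xi)$.

When the angles in each decoder block coincide, $V$ and $V_0$ give the same slopes. The replacement therefore changes the decoder slopes by a total of $O(DR\xi^2)=O(E)$. It does not change the password slopes.

\emph{Step 3: the decoder equations nearly hold.}
Work in one register. For an internal node put $\lambda_v=\delta q_v^2e_v$, so that $|e_v|\le|\lambda_v|/\delta$. If a node $v$ has parent $v'$, the derivative of $\frac\delta2(q_{v'}e_{v'})^2$ with respect to $u_v$ is $\lambda_{v'}J_v$, where
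\[
J_v=e_{v'}\psi(u_v)-\partial G_{v'}/\partial u_v.
\]
By Lemma~\ref{lem:share}(i), $|J_v|\le|e_{v'}|+20/b$ for internal $v$, and $|J_v|\le|e_{v'}|+2$ for a leaf.

Multiply the slope of each internal node by $\rho/\cos\phi_v\le1/d$. Step 2 gives
\[
\sum_{v\ \rm internal}\Big|\lambda_v+\frac{\rho\,\omega_v}{\cos\phi_v}+\lambda_{v'}J_v\Big|=O(E/d)=O(\kappa/R^2).
\]
For a root, $\lambda_{v'}J_v$ is to be replaced by $-\kappa\sin\phi_j$. If $|\phi_v|>1/2$, then $|u_v|>1\ge|G_v|$, so $\lambda_v$ has the sign of $\phi_v$. By~\eqref{eq:omega}, the term with $\omega_v$ can thus cancel only a negligible part of $\lambda_v$.

Let $B_\ell$ be the sum of $|\lambda_v|$ over level $\ell$. We obtain $B_h\le2R\kappa$. We also obtain $B_\ell\le\kappa+21B_{\ell+1}$, provided that $|e_{v'}|\le1/b$ at level $\ell+1$. Downward induction gives
\[
B_\ell\le2R\kappa\,22^{h-\ell}\le2\delta/R^3,
\]
and this bound supplies the proviso at each step. Summing the geometric series,
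\begin{equation}
\sum_{v\ \rm internal}|e_v|=O(R^{-3}).
\label{eq:residual}
\end{equation}
In particular, $|u_{{\rm root}(j)}|\le2$ in all three registers.

\emph{Step 4: the decoder outputs the next password.}
Let $t<T$ be active. Work in register $t+1$, and write $\bm z=\bm z_{t+1}$ and $S=\bm z\cdot\bm\phi_{t+1}$. Every other $H_{t'}$ of this register has a negligible coefficient. Up to a negligible error, the slope of a leaf is
\[
\delta[u_v\cos\tfrac12-K_{t-1}K_tz_v\cos S]+\omega_v+\frac{\cos\phi_v}{\rho}\lambda_{v'}J_v.
\]
If $|\phi_v|>1/2$, the bracket has the sign of $\phi_v$, so again $\omega_v$ cannot cancel it. The last terms have total magnitude at most $3bB_1/\rho=O(d\delta R^{-3})$. Also $E\le d\delta R^{-3}$ and $K_{t-1}K_t=1-O(R^{-3})$. With $x=\cos S/\cos\frac12$, we obtain
\[
\sum_{v\ \rm leaf}|u_v-xz_v|=O(dR^{-3}).
\]
The arcsine is $2$-Lipschitz on $[-\sqrt3/2,\sqrt3/2]$. Hence
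\[
S=d\arcsin(\rho x)+O(R^{-3})=\frac{\cos S}{2\cos\frac12}+O(R^{-3}).
\]
The map $S\mapsto\cos S/(2\cos\frac12)$ has Lipschitz constant below $0.6$ and fixes $1/2$. So $S=\frac12+O(R^{-3})$ and $x=1+O(R^{-3})$. It follows that $\sum_{v\ \rm leaf}|u_v-z_v|=O(nR^{-2})$.

Extend the signs $z_v$ to the internal nodes as in Lemma~\ref{lem:share}(ii). At level $1$,
\[
|u_v-z_v|\le|e_v|+2\sum_i|u_{v_i}-z_{v_i}|.
\]
At higher levels the same holds with $20/b$ in place of $2$. With Eq.~\eqref{eq:residual}, this gives
\begin{equation}
\begin{split}
|u_{{\rm root}(j)}-w_{t+1,j}|&=O\big((20/b)^hnR^{-2}+R^{-3}\big)\\
&=O(1/R).
\end{split}
\label{eq:root}
\end{equation}

\emph{Step 5: the smallest active index satisfies $1-K_t\le\delta$.}
Say that a password block is \emph{set to} $w$ if $w\phi\ge1/2$. Its majority then differs from $w$ with negligible probability. If it is not set to $w$, then by~\eqref{eq:omega}, turning it toward $w$ increases $1-\Pi_0$ at most at a negligible rate.

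Let $t$ be the smallest active index, so that $1-K_{t-2}>R^{-3}$. Since $K_{t+2}$ is negligible, Eq.~\eqref{eq:M} gives
\begin{align*}
\frac{\partial M}{\partial K_t}
&=a_{t-1}K_{t-2}K_{t-1}-a_tK_{t-1}(1-K_{t+1})\\
&\quad-a_{t+1}K_{t+1}+O(\delta)\\
&\le-a_tK_{t-1}(1-K_{t-2})+O(\delta)\le-\frac1{20R^3}.
\end{align*}
Let $r_j$ be the probability that block $j$ of register $t$ reads $w_{t,j}$, so $K_t=\prod_jr_j$. Suppose this block is not set to $w_{t,j}$, and turn it toward $w_{t,j}$. By Eq.~\eqref{eq:russo}, $\dot K_t\ge(1-r_j)/2$. The other $K_{t'}$ of this register change at negligible rates, and $\dot V\le2\kappa$. Since $\dot f\ge-\kappa/R$, we must have $1-r_j=O(R^3\kappa)$. This bound also holds for the blocks that are set. Therefore $1-K_t=O(R^4\kappa)\le\delta$.

\emph{Step 6: if $t<T$ is active and $1-K_t\le\delta$, then $1-K_{t+1}$ is negligible.}
Consider the indices $t'\equiv t+1\bmod3$. Every term of $\partial M/\partial K_{t'}$ contains $K_{t'-1}$ or $K_{t'+1}$ as a factor. This derivative is thus negligible unless $t'=t+1$ or $t'=t-2$. In those cases, up to negligible errors,
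\begin{align*}
\partial M/\partial K_{t+1}&\le K_t(a_t-a_{t+1}+3\delta)=0,\\
\partial M/\partial K_{t-2}&=K_{t-1}[\delta H_t-a_{t-1}(1-K_t)]\ge0.
\end{align*}
The second line is needed only for $t\ge2$, since $K_{-1}=0$.

For $t\ge2$, take a block $j$ of register $t+1$ in which $\bm w_{t-2}$ and $\bm w_{t+1}$ differ. Suppose it is not set to $w_{t+1,j}$, and turn it toward $w_{t+1,j}$. Then $K_{t+1}$ does not decrease and $K_{t-2}$ does not increase. So $M$ and $1-\Pi_0$ increase at most at negligible rates. By Eq.~\eqref{eq:root}, $\dot V\le-\kappa/4$. This contradicts $|\dot f|\le\kappa/R$.

All such blocks are therefore set. At least one exists, so $K_{t-2}$ and its derivatives are negligible. The same contradiction now applies to every remaining block, and to every block when $t=1$. Thus each block $j$ is set to $w_{t+1,j}$, which proves the claim.

\emph{Step 7: conclusion.}
Let $t$ be the smallest active index. If $t=T$, we are done. Otherwise, Steps 5 and 6 show that $t+1$ is active and $1-K_{t+1}\le\delta$. If $t+1<T$, Step 6 applies again and gives $K_{t+2}\ge1/2$. Since $K_{t-1}\ge1/2$, this contradicts Eq.~\eqref{eq:exclusive}. Hence $t+1=T$ and $K_T\ge1/2$.
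\end{proof}

\section{Information carried by the shots}\label{app:information}

Set $m=\lfloor n/(32R^4\delta^2)\rfloor$. The next lemma shows that $m$ shots reveal almost nothing about one password. Its proof uses a standard moment bound for martingales in $L^k$ spaces (compare Ref.~\cite{pinelis}), which we derive directly.

\begin{lemma}\label{lem:info}
Let $f_*(\bt)$, $A(\bt)$ and $\bm\phi(\bt)\in\mathbb R^d$ be fixed functions with $|f_*|\le1/2$ and $|A|\le\delta$. Draw $\bm z\sim\mu_{\bm w}$ once. Let a deterministic adaptive procedure take $m$ shots with outcomes $\pm1$ and means $f_*+A\sin(\bm z\cdot\bm\phi)$. Then the laws of the outcome sequence for any two strings $\bm w,\bm w'$ have negligible total variation distance.
\end{lemma}

\begin{proof}
Let $\E_*$ denote expectation in the reference experiment whose means are $f_*$. Write $y_j$ for the $j$th outcome, and $f_j,A_j,\bm x_j$ for the values of $f_*,A,\bm\phi$ at the $j$th query. For fixed $\bm z$, the likelihood ratio after $j$ shots is
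\[
\mathcal L_j(\bm z)=\prod_{i\le j}[1+X_i\sin(\bm z\cdot\bm x_i)],\qquad
X_i=\frac{y_iA_i}{1+y_if_i}.
\]
In the reference experiment, $X_i$ has conditional mean zero and $|X_i|\le2\delta$.

On the torus of points $(\bm x,x_0)$ in dimension $d+1$, define
\[
\Phi_j(\bm x,x_0)=(\E_{\mu_{\bm w}}-\E_{\mu_{\bm w'}})[\mathcal L_j(\bm z)\cos(\bm z\cdot\bm x+x_0)].
\]
The distance to be bounded is $\frac12\E_*|\Phi_m(\bm0,0)|$. The function $e^{\mathrm i\bm z\cdot\bm x}$ is a product over coordinates. Applying Lemma~\ref{lem:share}(iii) to the $R$ trees one at a time gives
\[
\|\Phi_0\|_\infty\le2Re^{-n/R}.
\]

The product-to-sum identity gives $\Phi_j=\Phi_{j-1}+X_j\Psi_j$, where
\begin{align*}
\Psi_j(\bm x,x_0)={}&\tfrac12\Phi_{j-1}(\bm x+\bm x_j,x_0-\tfrac\pi2)\\
&-\tfrac12\Phi_{j-1}(\bm x-\bm x_j,x_0-\tfrac\pi2).
\end{align*}
The function $\Psi_j$ is determined before shot $j$. Let $k=2R^3$, and let $\|\cdot\|_k$ be the $L^k$ norm for the uniform probability measure on the torus. Translation invariance gives $\|\Psi_j\|_k\le\|\Phi_{j-1}\|_k$.

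Expand the even power $(\Phi_{j-1}+X_j\Psi_j)^k$. The term linear in $X_j$ has mean zero, and H\"older's inequality bounds the others. Since $2k\delta\le1$,
\begin{align*}
\E_*\|\Phi_j\|_k^k&\le[(1+2\delta)^k-2k\delta]\,\E_*\|\Phi_{j-1}\|_k^k\\
&\le e^{4k^2\delta^2}\,\E_*\|\Phi_{j-1}\|_k^k.
\end{align*}

The function $\Phi_m$ has degree at most one in each variable. So the nonnegative function $\Phi_m^k$ has at most $(2k+1)^{d+1}$ Fourier coefficients, each of magnitude at most $\|\Phi_m\|_k^k$. This bounds its value at the origin. With Jensen's inequality, we conclude that
\begin{align*}
\tfrac12\E_*|\Phi_m(\bm0,0)|&\le(2k+1)^{(d+1)/k}e^{4mk\delta^2}Re^{-n/R}\\
&\le Re^{-n/(2R)}.
\end{align*}
The last line holds because each of the first two factors is at most $e^{n/(4R)}$. The result is negligible since $n\ge R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=(T-1)m$. By Eq.~\eqref{eq:delta} and $n\ge D/R^3$,
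\[
N=\Omega\Big(\frac{n}{R^{11}\delta^3}\Big)=\Omega\Big(\frac{D^{1+3/p}}{R^{41}\epsilon^3}\Big).
\]
As $R^{42}\le D^\eta$, this exceeds~\eqref{eq:lower} for large $D$. We may therefore assume that the optimizer takes exactly $N$ shots. We fix its internal randomness and average over the secrets.

Divide the shots into consecutive periods $t=1,\ldots,T-1$ of length $m$. Let $f^{[t]}$ be $f$ with $K_{t'}$ replaced by zero for all $t'>t$. Then
\begin{equation}
|f-f^{[t]}|=O\Big(\sum_{t'>t}K_{t'}\Big).
\label{eq:hybrid}
\end{equation}
Moreover,
\[
f^{[t]}=f_*-\delta K_{t-1}K_t\sin(\bm z_{t+1}\cdot\bm\phi_{t+1}),
\]
where $f_*$ depends only on secrets with index at most $t$. The estimate~\eqref{eq:weight} also gives $|f_*|\le1/2$.

Consider a modified experiment in which the shots of period $t$ have mean $f^{[t]}$. Let $\bt$ be any point computed from the outcomes up to the end of period $t$. We claim that $\E K_{t'}(\bt)$ is negligible for every $t'>t$.

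For $t'\ge t+2$, the point is independent of $\bm w_{t'}$. The probabilities of all readings of a register sum to one, so $\E K_{t'}(\bt)\le1/|W_{t'}|$. For $t'=t+1$, condition on the secrets up to index $t$ and on the outcomes of the earlier periods. These are independent of $(\bm w_{t+1},\bm z_{t+1})$. By Lemma~\ref{lem:info}, the conditional joint law of $\bt$ and $\bm w_{t+1}$ is within negligible distance of one in which they are independent. The claim follows.

Now couple the real and modified experiments shot by shot, with the same secrets. As long as they agree, a shot at $\bt$ in period $t$ separates them with probability $|f(\bt)-f^{[t]}(\bt)|/2$. By Eq.~\eqref{eq:hybrid} and the claim, they separate during the $N$ shots with negligible probability.

The claim for $t=T-1$ also shows that $K_T(\hat\bt)\ge1/2$ has negligible probability in the modified experiment, and hence in the real one. Since $D^{-\eta}\le R^{-7}$, Lemma~\ref{lem:geometry} shows that the optimizer succeeds with negligible probability. The bound is uniform in its internal randomness. After averaging over that randomness, some fixed choice of secrets has success probability at most $1/10$.
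\end{proof}

\end{document}
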